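# Sums with Pólya ensembles without group integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kieburg found the biorthogonal functions and correlation kernel of a Pólya ensemble, and of its sum with a fixed matrix or a polynomial ensemble. His six theorems cover Hermitian, antisymmetric, anti-self-dual and complex rectangular matrices. We give one short proof of all six under the original hypotheses, including the joint densities on which they rest. The proof uses no group integral formulas, Toeplitz determinants or Bessel identities. The densities follow from a degree count for Hermite functions, and the biorthogonality follows by inverting one triangular operator.

## 1. The theorem

Fix $n\ge1$. The indices $j,k,l$ run over $0,\dots,n-1$. Let $\Delta(x)=\det[x_k^j]$, and let $\mathcal P$ be the space of polynomials in one variable of degree less than $n$. The letter $c$ denotes nonzero constants that may change between occurrences.

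### Matrix spaces

A compact group $\mathcal K$ acts by conjugation on a real vector space $M$ of Hermitian matrices. There are two cases.

**(H)** Here $M=\mathrm{Herm}(n)$ and $\mathcal K=\mathrm U(n)$. The *spectrum* $x$ of $Y\in M$ is its unordered list of eigenvalues. Put $I=\mathbb R$, $\rho=1$ and $|Y|^2=\operatorname{tr}Y^2$.

**(S)** Here $M$ is one of the following.

| $M$ | $\mathcal K$ | $\nu$ |
|---|---|---|
| $i\,\mathfrak o(2n)$ | $\mathrm O(2n)$ | $-1/2$ |
| $i\,\mathfrak o(2n+1)$ | $\mathrm O(2n+1)$ | $1/2$ |
| $i\,\mathfrak{usp}(2n)$ | $\mathrm{USp}(2n)$ | $1/2$ |
| $\left(\begin{smallmatrix}0&B\\B^*&0\end{smallmatrix}\right)$, $B\in\mathbb C^{n\times(n+\nu)}$ | $\mathrm U(n)\times\mathrm U(n+\nu)$ | $0,1,2,\dots$ |

The eigenvalues of $Y$ are $\pm\sqrt{x_k}$ and a fixed number of zeros, and we call $x$ the *spectrum*. Put $I=[0,\infty)$, $\rho(x)=x^\nu$ and $|Y|^2=\frac12\operatorname{tr}Y^2$.

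### Ensembles

A *weight* is a function on $I$ with finite absolute moments of orders $0,\dots,n-1$. A *polynomial ensemble* with weights $q_j$ is a probability density $c\,\Delta(x)\det[q_j(x_k)]$ on $I^n$. If $p_j\in\mathcal P$ and $\int p_jq_k=\delta_{jk}$, we call $(p_j,q_j)$ a *biorthonormal system* for it. The ensemble is then determinantal with kernel $K(x,y)=\sum_jp_j(x)q_j(y)$ [Bo].

Define

$$
\begin{array}{llll}
\text{(H)}& L=\partial, & D=-\partial, & e_j(x)=x^j/j!,\\[2pt]
\text{(S)}& L=x^{-\nu}\partial\, x^{\nu+1}\partial,\quad & D=\partial\, x^{\nu+1}\partial\, x^{-\nu},\quad & e_j(x)=x^j/\bigl(j!\,(\nu+1)_j\bigr),
\end{array}
$$

where $(\nu+1)_j$ is the rising factorial. In both cases $Le_0=0$ and $Le_j=e_{j-1}$ for $j\geq 1$, so

$$(L^ke_j)(0)=\delta_{jk}.\tag{1}$$

We make the assumptions of [Ki]. The function $\omega\ge0$ is differentiable in the interior of $I$, $n-1$ times in case (H) and $2(n-1)$ times in case (S). Each $\omega_j=D^j\omega$ is a weight. In case (S),

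$$\lim_{x\downarrow0}x^{\nu+1}(x^{-\nu}\omega_j)'=0\qquad(j\le n-2).\tag{2}$$

The random matrix $X\in M$ is drawn from the *Pólya ensemble* of $\omega$. This means that it has a $\mathcal K$-invariant density and its spectrum is the polynomial ensemble with weights $\omega_j$. We normalize $\int\omega=1$.

### The operator and the transition density

On $\mathcal P$ we have $L^n=0$. We may therefore define

$$W(z)=\sum_j z^j\int_I e_j\,\omega=1+O(z),\qquad R=W(L)^{-1}:\mathcal P\to\mathcal P .$$

Thus $R$ is obtained by substituting $L$ in the Taylor series of $1/W$.

Introduce a Euclidean space $V$, a group $G$ acting on it, and a map $\pi:V\to I$ whose fibres are the orbits:

$$
\begin{array}{llll}
\text{(H)}& V=\mathbb R,& G=\{1\},& \pi(v)=v,\\
\text{(S)}& V=\mathbb R^{2\nu+2},\quad& G=\mathrm O(V),\quad& \pi(v)=|v|^2.
\end{array}
$$

The map $\pi$ sends Lebesgue measure to $b\rho(x)\,dx$ for a constant $b>0$. Put $\Omega_j=(\omega_j/(b\rho))\circ\pi$, so that $\int_V(h\circ\pi)\,\Omega_j=\int_Ih\,\omega_j$.

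Let $Z\in V$ be a random vector with density $\Omega_0$. Let $\tau(x,\cdot)$ be the density of $\pi(v+Z)$, where $\pi(v)=x$. By $G$-invariance the choice of $v$ does not matter. In case (H), $\tau(x,y)=\omega(y-x)$. The formula for case (S) is (9) below.

**Theorem** (Kieburg [Ki]). *In each of the following situations the spectrum is a polynomial ensemble with the stated biorthonormal system.*

**(a)** *For $X$ itself,*
$$p_j=Re_j,\qquad q_j=\omega_j.$$

**(b)** *For $A+X$, where $A\in M$ is fixed and its spectrum $a$ has distinct entries,*
$$p_j=R\prod_{l\ne j}\frac{x-a_l}{a_j-a_l},\qquad q_j=\tau(a_j,\cdot).$$

**(c)** *For $A+X$, where $A\in M$ is independent of $X$ and its spectrum is a polynomial ensemble with biorthonormal system $(\tilde p_j,w_j)$ and kernel $\tilde K$,*
$$p_j=R\tilde p_j,\qquad q_j=\int_Iw_j(u)\,\tau(u,\cdot)\,du.$$
*In particular, $K(x,y)=R_x\int_I\tilde K(x,u)\,\tau(u,y)\,du$.*

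These are Theorems III.1, III.5 and III.8 of [Ki] in case (H), and Theorems IV.1, IV.4 and IV.7 in case (S). Section 5 translates the notation.

## 2. Earlier proofs and what is new

**Earlier proofs.** In case (H), part (c) was proved for the GUE by Claeys, Kuijlaars and Wang [CKW], and for the Laguerre ensemble by Kuijlaars and Román [KR]. Claeys and Zhang [CZ] recently recovered the kernel in (a), case (H), for exponentially decaying weights, as a confluent case of a more general double contour formula. The only proof of the full theorem that I know is Kieburg's. It has two stages.

1. The joint densities come from the convolution theorems and group integral identities of [KR] and of Förster, Kieburg and Kösters [FKK]. These rest on the Harish-Chandra–Itzykson–Zuber and Berezin–Karpelevich integrals [HC, IZ, BK]. The fixed shift also uses a separate rank-one computation for each space.
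2. Biorthogonality is proved six times. In case (S), part (a) uses bordered moment determinants and a Toeplitz determinant identity. Parts (b) and (c) use (a) and a contour integral computation with Bessel functions, and treat $\nu=-1/2$ separately.

**What is new.** The contribution is a proof that shortens both stages and treats all the spaces together.

- Section 3 replaces the second stage by two elementary lemmas and the lines (4) and (5). If the joint densities are granted, as they are in the six statements of [Ki], this is the entire proof.
- Section 4 replaces the first stage, including the proofs of the group integrals. Multiplication by $\Delta$ is an isometry up to scale, and it shifts degrees by a constant. This forces it to intertwine the Fourier transforms of $M$ and $V^n$. The densities then follow by comparing two Fourier multipliers.

**Credit for ideas.** Inverting a convolution on polynomials appears in [KR, §4.2] for the Laguerre weight, and in multiplicative form in [CKW, Lemma 2.14]. Lemma 1 is a form of the Taylor and Pizzetti formulas, proved as in finite operator calculus [RKO]. The interpretation through $\mathbb R^{2\nu+2}$ is in [FKK, Ki], and the factorization (7) is in [KR, FKK].

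The statement of Lemma 3 is the operator form of the classical group integrals. The related proofs I know use radial parts of differential operators [HC, IZ, Ve] or, for $\mathrm U(n)$, a unitary map between Segal–Bargmann spaces [Mi]. I have not found the degree-counting proof given here in the literature.

**Inputs.** Besides basic real and Fourier analysis and the fact that power sums generate the symmetric polynomials, we use three standard facts. The first two are part of the definition of the model; see [FKK, §2.2].

**(F1) Normal form.** Matrices in $M$ are $\mathcal K$-conjugate exactly when their spectra agree. There is a linear map $t\mapsto Y(t)$ from $\mathbb R^n$ to $M$ such that $Y(t)$ has spectrum $(t_k)$ in case (H) and $(t_k^2)$ in case (S).

**(F2) Jacobian.** Lebesgue measure on $M$ induces the measure $c\,\Delta(x)^2\prod_k\rho(x_k)\,dx$ on spectra.

**(F3) Hermite functions.** On a Euclidean space, let $\mathcal F$ be the unitary Fourier transform with phase $e^{i\langle\xi,y\rangle}$. Let $\mathcal G_m$ consist of the functions $P(y)e^{-|y|^2/2}$ with $P$ a polynomial of degree at most $m$, and put $\mathcal G_m=0$ for $m<0$. Then $\bigcup_m\mathcal G_m$ is dense in $L^2$, and $\mathcal F=i^m$ on the orthogonal complement $\mathcal G_m\ominus\mathcal G_{m-1}$. This restates that the Hermite functions $h_\alpha$ form an orthonormal basis with $\mathcal Fh_\alpha=i^{|\alpha|}h_\alpha$ [Fo, §1.7].

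## 3. Biorthogonality

On $V$, let $L$ denote $\partial$ in case (H) and one quarter of the Laplacian in case (S). The notation is consistent, because $L(h\circ\pi)=(Lh)\circ\pi$. On $V$ the operator $L$ has constant coefficients.

For $p\in\mathcal P$ and $\pi(v)=x$, put

$$Tp(x)=\int_I\tau(x,y)\,p(y)\,dy=\mathbb E\,p(\pi(v+Z)).$$

Since $\omega$ is a weight,

$$\int_I\tau(x,y)(1+|y|^{n-1})\,dy=O(1+|x|^{n-1}).\tag{3}$$

**Lemma 1.** *On $\mathcal P$ we have $TL=LT$ and $T=W(L)$. Hence $TR$ is the identity.*

*Proof.* The function $v\mapsto\mathbb E\,p(\pi(v+Z))$ is a $G$-invariant polynomial whose degree is at most that of $p\circ\pi$. A $G$-invariant polynomial is a polynomial in $\pi(v)$, as one sees by restricting to a line. So $T$ preserves $\mathcal P$. It commutes with $L$ because translations of $V$ do.

By (1), $(Tp)(0)=\int p\,\omega=(W(L)p)(0)$ for $p=e_j$, and hence for every $p\in\mathcal P$. Applying this to $L^kp$ shows that $L^k(Tp-W(L)p)$ vanishes at $0$ for every $k$. By (1) again, $Tp=W(L)p$. ∎

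The next lemma is integration by parts.

**Lemma 2.** *If $g(v)=e^{i\langle\xi,v\rangle}$, or $g=p\circ\pi$ with $p\in\mathcal P$, then $\int_Vg\,\Omega_j=\int_V(L^jg)\,\Omega_0$.*

*Proof.* Up to scalars, $L$ preserves both classes of functions. So it suffices to show $\int g\,\Omega_{j+1}=\int(Lg)\,\Omega_j$ for $j\le n-2$. The function $g$ and its derivatives are $O(1+|\pi(v)|^{n-1})$. By a smooth cutoff and dominated convergence, it suffices to treat $g\in C_c^\infty(V)$. Case (H) is now immediate. Here and below, we use that an everywhere differentiable function with integrable derivative is the integral of that derivative [Ru, Theorem 7.21].

In case (S), average over $G$ to assume $g(v)=h(|v|^2)$. The functions $h$ and $Lh$ are bounded, and so is $h'$, since $\nabla g(0)=0$. On $(0,\infty)$,

$$h\,\omega_{j+1}-(Lh)\,\omega_j=\bigl[\,h\,x^{\nu+1}(x^{-\nu}\omega_j)'-x\,h'\omega_j\,\bigr]'.$$

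The left side is integrable, and the bracket vanishes for large $x$. As $x\downarrow0$, its first term tends to $0$ by (2). Its second term tends to $0$ along a sequence, because $\omega_j$ is integrable. So the left side has integral zero. ∎

**Part (a).** By the two lemmas and (1),

$$\int(Re_j)\,\omega_k=\int(L^kRe_j)\,\omega=(TL^kRe_j)(0)=(L^ke_j)(0)=\delta_{jk}.\tag{4}$$

**Biorthogonality in (b) and (c).** In (b), let $\mu_k$ be the unit mass at $a_k$, and let $\tilde p_j$ be the Lagrange polynomial in the statement. In (c), let $d\mu_k=w_k\,dx$. In both cases

$$\int\tilde p_j\,d\mu_k=\delta_{jk},\qquad q_k=\int\tau(x,\cdot)\,d\mu_k(x).$$

By (3), the $q_k$ are weights and Fubini's theorem applies. It gives

$$\int(R\tilde p_j)\,q_k=\int TR\tilde p_j\,d\mu_k=\int\tilde p_j\,d\mu_k=\delta_{jk}.\tag{5}$$

It remains to show that the spectrum of $A+X$ is the polynomial ensemble with weights $q_k$.

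## 4. The joint density

Regard a function of $x\in I^n$ as a function on $V^n$ by setting $x_k=\pi(v_k)$. By (F1), symmetric functions of $x$ are also the same as invariant functions on $M$. Under these identifications $|Y|^2=|v|^2$, and (F2) reads

$$\int_Mf=c\int_{V^n}\Delta^2f.\tag{6}$$

For an invariant function $f$ on $M$, let $Uf$ be the function $\Delta f$ on $V^n$. Let $r$ be the degree of $\Delta$ as a polynomial on $V^n$.

**Lemma 3.** *For invariant $f\in L^2(M)$ we have $\mathcal FUf=i^r\,U\mathcal Ff$. The same holds for invariant $f\in L^1(M)$ with $Uf\in L^1(V^n)$.*

*Proof.* Let $\mathcal A\subset L^2(M)$ be the subspace of invariant functions. Let $\mathcal B\subset L^2(V^n)$ be the subspace of functions that are $G$-invariant in each $v_k$ and antisymmetric under permutations of the $v_k$. By (6), $U:\mathcal A\to\mathcal B$ is a constant multiple of an isometry.

Put $\mathcal A_m=\mathcal A\cap\mathcal G_m$ and $\mathcal B_m=\mathcal B\cap\mathcal G_m$, using the spaces $\mathcal G_m$ of $M$ and $V^n$ respectively. The orthogonal projection onto $\mathcal A$ is an average over orthogonal changes of variables, so it maps $\mathcal G_m$ onto $\mathcal A_m$. Hence $\bigcup_m\mathcal A_m$ is dense in $\mathcal A$, and an element of $\mathcal A$ orthogonal to $\mathcal A_{m-1}$ is orthogonal to all of $\mathcal G_{m-1}$. The same argument applies to $\mathcal B$, with a signed average. By (F3),

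$$\mathcal F=i^m\quad\text{on }\mathcal A_m\ominus\mathcal A_{m-1}\text{ and on }\mathcal B_m\ominus\mathcal B_{m-1}.$$

Now count degrees. Give each $x_k$ the degree of $\pi$, which is $1$ in case (H) and $2$ in case (S). Let $\mathcal S_m$ be the symmetric polynomials in $x$ of degree at most $m$, and let $\gamma=e^{-|Y|^2/2}=e^{-|v|^2/2}$. The following hold for every integer $m$.

- $\mathcal A_m=\gamma\,\mathcal S_m$. An invariant polynomial on $M$, restricted to $Y(t)$, is symmetric in $t$, and in case (S) it is even in each $t_k$. This gives one inclusion. The other holds because the power sum $\sum_kx_k^s$ equals $\operatorname{tr}Y^s$ in case (H) and $\frac12\operatorname{tr}Y^{2s}$ in case (S).
- $\mathcal B_{m+r}=\gamma\,\Delta\,\mathcal S_m$. A polynomial on $V^n$ that is $G$-invariant in each variable is a polynomial in $x$. It is antisymmetric exactly when it is $\Delta$ times a symmetric polynomial.

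Thus $U\mathcal A_m=\mathcal B_{m+r}$. Since $U$ preserves orthogonality, it maps $\mathcal A_m\ominus\mathcal A_{m-1}$, where $\mathcal F=i^m$, onto $\mathcal B_{m+r}\ominus\mathcal B_{m+r-1}$, where $\mathcal F=i^{m+r}$. The first claim follows by density.

For the second claim, apply the first to $f\,\mathbf 1_{\{|f|\le N,\ |Y|\le N\}}$ and let $N\to\infty$, using dominated convergence. ∎

**Proposition 4.** *If $A\in M$ has spectrum $a$, and $f\in C_c(I^n)$ is symmetric, then*

$$\Delta(a)\,\mathbb Ef(A+X)=\int_{I^n}f(y)\,\Delta(y)\prod_k\tau(a_k,y_k)\,dy.$$

*Proof.* Let $\mathbf Z\in V^n$ consist of $n$ independent copies of $Z$. We first show that $X$ and $\mathbf Z$ have the same characteristic function, under our identifications.

Let $P$ be the density of $X$. By (F2), $UP=c\det[\Omega_j(v_k)]$, which is integrable. Put $\varphi(\xi)=\mathbb Ee^{i\langle\xi,Z\rangle}$. The plane wave $e^{i\langle\xi,v\rangle}$ is an eigenfunction of $L$ with eigenvalue $\sigma\pi(\xi)$, where $\sigma=i$ in case (H) and $\sigma=-\frac14$ in case (S). By Lemmas 3 and 2,

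$$U\mathcal FP=c\,\mathcal FUP=c\det\bigl[(\sigma\pi(\xi_k))^j\varphi(\xi_k)\bigr]=c\,\Delta\prod_k\varphi(\xi_k).$$

Cancel $\Delta$, using continuity, and fix the constant by evaluating at $0$. The characteristic function $\chi$ of $X$ therefore satisfies

$$\chi=\prod_k\varphi(\xi_k).\tag{7}$$

Now put $F(A)=\mathbb Ef(A+X)$ on $M$ and $\Phi(v)=\mathbb E(Uf)(v+\mathbf Z)$ on $V^n$. Both functions are continuous and square integrable, and $F$ is invariant. By (7), the two averaging operations have the same Fourier multiplier $\bar\chi$. Lemma 3 gives

$$\mathcal FUF=i^r\,U(\bar\chi\,\mathcal Ff)=\bar\chi\,\mathcal FUf=\mathcal F\Phi.$$

So $UF=\Phi$ everywhere, which is the assertion. ∎

**End of the proof of the Theorem.** In both (b) and (c) there is a constant $C$ such that, for bounded symmetric $F$,

$$\mathbb EF(A)=C\int F(a)\,\Delta(a)\prod_kd\mu_k(a_k).$$

In (b), take $C=1/\Delta(a)$. In (c), write the spectral density of $A$ as $\frac C{n!}\Delta(a)\det[w_j(a_k)]$ and expand the determinant. Apply this to the function $F$ in the last proof. By independence and Proposition 4,

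$$\mathbb Ef(A+X)=C\int f\,\Delta\prod_kq_k(y_k)\,dy=\frac C{n!}\int f(y)\,\Delta(y)\det[q_j(y_k)]\,dy$$

for every symmetric $f\in C_c(I^n)$. Hence the spectrum of $A+X$ has density $\frac C{n!}\Delta(y)\det[q_j(y_k)]$. Together with (4) and (5), this proves the Theorem. ∎

## 5. Translation to Kieburg's notation

This section only checks that the formulas above are those of [Ki]. The normalization $\int\omega=1$ loses nothing: multiplying $\omega$ by a constant multiplies Kieburg's $q_j$ by that constant and divides his $p_j$ by it.

**The polynomials.** Kieburg uses the Fourier or Hankel transform $\hat\omega(t)=\int_I\omega(x)\,\eta(tx)\,dx$, where

$$\text{(H)}\quad\eta(u)=e^{iu},\qquad\qquad\text{(S)}\quad\eta(u)=\Gamma(\nu+1)\,u^{-\nu/2}J_\nu(2\sqrt u).$$

In both cases $\eta(u)=\sum_{m\ge0}e_m(\kappa u)$, with $\kappa=i$ and $\kappa=-1$ respectively. Each derivative of $\eta$ is bounded on $I$; in case (S) it is a multiple of the same function with a larger index $\nu$. So $\hat\omega\in C^{n-1}(I)$, and its Taylor polynomial at $0$ is $W(\kappa t)$. The binomial theorem and $\int_0^\infty s^me^{-s}ds=m!$ give

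$$R=\sum_k\frac{(\kappa^{-1}\partial_tL)^k}{k!}\frac1{\hat\omega(t)}\bigg|_{t=0}
=\int_0^\infty e^{-s}\,\frac{(s+\kappa^{-1}\partial_tL)^{n-1}}{(n-1)!}\frac1{\hat\omega(t)}\bigg|_{t=0}ds.\tag{8}$$

This is the operator in Theorems III.5, III.8, IV.1, IV.4 and IV.7. In case (H), the sum also gives the form used in Theorem III.1:

$$Re_j(x)=\frac{(x-i\partial_t)^j}{j!}\frac1{\hat\omega(t)}\bigg|_{t=0}.$$

**The weights.** In case (S), polar coordinates in $V$ give

$$\tau(x,y)=y^\nu\;\mathbb E\,\frac{\omega(x+y-2\sqrt{xy}\,\theta)}{(x+y-2\sqrt{xy}\,\theta)^\nu},\tag{9}$$

where $\theta$ is one coordinate of a uniform unit vector in $V$. For $\nu=-\frac12$ it is a uniform sign. For $\nu>-\frac12$ it has density

$$\frac{\Gamma(\nu+1)}{\sqrt\pi\,\Gamma(\nu+\frac12)}(1-\theta^2)^{\nu-1/2}\quad\text{on }(-1,1).$$

These are the two formulas for $q_j$ in Theorem IV.4. The weights in (c) are Kieburg's $\omega*w_j$ and $\omega*_\nu w_j$, since both convolutions are induced by convolution on $V$.

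**The kernels.** In (b) and (c), substituting these expressions in $\sum_jp_j(x)q_j(y)$ gives the kernels of [Ki]. In (a), the kernel is $K(x,y)=R_x\sum_je_j(xD_y)\,\omega(y)$, and [Ki] writes this finite sum as a gamma integral. In case (H), the expansion used for (8) gives

$$K(x,y)=\int_0^\infty e^{-s}\,\frac{\bigl(s-(x-i\partial_t)\partial_y\bigr)^{n-1}}{(n-1)!}\,\frac{\omega(y)}{\hat\omega(t)}\bigg|_{t=0}ds.$$

In case (S), the monic Laguerre polynomial is

$$\mathsf L^{(\nu)}_m(z)=m!\,(\nu+1)_m\sum_{j=0}^m\frac{(-1)^{m-j}}{(m-j)!}\,e_j(z),$$

and termwise integration gives

$$K(x,y)=\frac{R_x}{(n-1)!\,(\nu+1)_{n-1}}\int_0^\infty e^{-s}(-s)^{n-1}\,\mathsf L^{(\nu)}_{n-1}\!\Bigl(-\frac{xD_y}s\Bigr)\omega(y)\,ds.$$

These two kernel formulas correct misprints in the arXiv text of [Ki]. There the first lacks the factor $1/(n-1)!$. The second has a free index $j$ in place of $n-1$ and lacks the minus signs in $(-s)^{n-1}$ and $-xD_y/s$.
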